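# Minimax estimation of spectral density functions of sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the spectral density of a large sample covariance matrix can be estimated when the population covariance matrix is only known to have a bounded condition number. The minimax $L^q$ risk has order $n^{-1/2}$ for $1\le q<3$ and order $n^{-1/4-3/(4q)}$ for $3<q\le\infty$. At $q=3$ it is found up to a factor $(\log n)^{1/3}$. A single kernel estimator with a data-driven local bandwidth attains all these rates.

## 1. Introduction

Let $X=(\mathbf x_1,\dots,\mathbf x_n)$ be a real $p\times n$ matrix with independent columns satisfying $E\mathbf x_j\mathbf x_j^\top=I$, and let $T$ be a nonrandom positive definite matrix. Put
$$A_n=n^{-1}T^{1/2}XX^\top T^{1/2},\qquad B_n=n^{-1}X^\top TX .$$
Write $\mu_1,\dots,\mu_p$ for the eigenvalues of $A_n$, and set
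$$m_n(z)=p^{-1}\operatorname{tr}(A_n-z)^{-1},\qquad \underline m_n(z)=n^{-1}\operatorname{tr}(B_n-z)^{-1}.$$

Let $c_n=p/n$ and let $H_n$ be the empirical spectral distribution of $T$. For $z\in\mathbb C^+$, the equation
$$z=-\frac1{\underline m}+c_n\int\frac{t\,dH_n(t)}{1+t\underline m}\tag{1.1}$$
has exactly one solution $\underline m(z)\in\mathbb C^+$. The function $m$ defined by
$$c_nm(z)=\underline m(z)+(1-c_n)/z\tag{1.2}$$
is the Stieltjes transform of a distribution $F_{c_n,H_n}$, which approximates the spectrum of $A_n$ [14, 18]. For $c_n<1$ this distribution has a continuous density [19], denoted here by $f_T$.

Jing, Pan, Shao and Zhou [7] introduced kernel estimators of the spectral density. They proved consistency for bandwidths $h\to0$ with $nh^{5/2}\to\infty$, assuming sixteen moments and a connected support. Pan, Shao and Zhou [17] obtained a central limit theorem under regularity conditions on $H_n$. They also gave a heuristic calculation leading to $h\asymp n^{-1/3}$, which corresponds to a mean integrated squared error of order $n^{-4/3}$. Ledoit and Wolf [9] built their analytical nonlinear shrinkage method on these estimators. Lin and Pan [11] derived rates for a version of that method when the spectrum is regular.

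The local laws of Knowles and Yin [8], Fan, Ma, Paquette and Wang [3] and Ma and Misiakiewicz [13] control much smaller bandwidths. They hold up to factors $n^\epsilon$, on regular parts of the spectrum. However, $f_T$ may have a growing number of small components, and it may have cube-root cusps [5]. To our knowledge, the literature contains no minimax lower bound for this estimation problem, and no estimator has been shown to be optimal.

This paper finds the minimax rates with no regularity condition on $H_n$ and constructs an estimator that attains them.

## 2. Methodology and main results

Throughout, $c_n\to c\in(0,1)$, $n$ is large, and $T$ ranges over
$$\mathcal T=\{T:\ I\le T\le\kappa I\}$$
for a fixed $\kappa>1$. We assume that for some $\varepsilon\in(0,1]$ and $M_0$, and for all nonrandom matrices $D$,
$$E|\mathbf x_j^\top D\mathbf x_j-\operatorname{tr}D|^{2+\varepsilon}\le M_0\|D\|_F^{2+\varepsilon}.\tag{2.1}$$
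By Lemma 2.7 of [1], this holds for i.i.d. standardized entries with a finite moment of order $4+2\varepsilon$.

Fix a compact interval $J\subset(0,\infty)$ whose interior contains $[(1-\sqrt c)^2,\kappa(1+\sqrt c)^2]$. Every $f_T$ is then supported in $J$, and $\|\cdot\|_q$ denotes the norm of $L^q(J)$. The letter $M$ denotes constants that do not depend on $n$ or $T$.

Fix an integer $r\ge1$ and define
$$K(y)=\frac1\pi\Re\sum_{k=1}^r(1+iy)^{-k},\qquad f_{n,h}(x)=\frac1{ph}\sum_{i=1}^pK\Big(\frac{x-\mu_i}h\Big).$$
For $r=1$ this is the Cauchy kernel, and for $r=2$ it is $2/\{\pi(1+y^2)^2\}$. Let $\mathcal H$ consist of the numbers $2^{-j}n^{-1/(r+1)}$, $j\ge0$, that are at least $1/n$. Put
$$\hat B(x,h)=\frac{(h|\underline m_n'(x+ih)|)^r}{(\Im\underline m_n(x+ih))^{r-1}},\qquad \hat e(x)=\min_{h\in\mathcal H}\Big\{\hat B(x,h)+\frac1{nh}\Big\}.\tag{2.2}$$
Let $\hat h(x)$ be the largest minimizer. Our estimator is
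$$\hat f(x)=f_{n,\hat h(x)}(x).$$

The relevant rate is
$$\psi_{n,q}=\begin{cases}n^{-1/2},&1\le q\le3,\\ n^{-1/4-3/(4q)},&3\le q\le\infty.\end{cases}$$

**Theorem 1.** *Assume (2.1). For every $q\in[1,\infty]$ with $q\ne3$,*
$$\sup_{T\in\mathcal T}\big(E\|\hat f-f_T\|_q^2\big)^{1/2}\le M\psi_{n,q}.$$
*For $q=3$ the bound holds with an extra factor $(\log n)^{1/3}$.*

**Theorem 2.** *Let the entries of $X$ be independent standard normal, and let $\kappa>1+\sqrt c$. For every $q\in[1,\infty]$,*
$$\inf_{\tilde f}\ \sup_{T\in\mathcal T}E\|\tilde f-f_T\|_q\ge\psi_{n,q}/M,$$
*where the infimum is over all estimators based on the data $T^{1/2}X$.*

**Remark 1.** In particular, the minimax mean integrated squared error has exact order $n^{-1}$, and the minimax uniform error has exact order $n^{-1/4}$. For $q<3$ the hardest populations have about $\sqrt n$ isolated eigenvalues. For $q>3$ they have a single critical eigenvalue at a cusp. We do not know whether the logarithm at $q=3$ is needed.

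The estimator also adapts to each population and each point. Define $B(x,h)$ and $e(x)$ as in (2.2), with $\underline m$ in place of $\underline m_n$. Write $\|Y\|_{(s)}=(E|Y|^s)^{1/s}$.

**Theorem 3.** *Assume (2.1). For each $s\ge2$, uniformly in $T\in\mathcal T$ and $x\in J$,*
$$\|\hat f(x)-f_T(x)\|_{(s)}\le Me(x),\qquad e(x)\le M\min\Big\{n^{-1/4},\ n^{-\frac r{r+1}}f_T(x)^{-\frac{3r-1}{r+1}}\Big\}.$$
*Moreover, $\hat e(x)/e(x)$ and $e(x)/\hat e(x)$ are bounded in probability, uniformly in $T$ and $x$.*

**Corollary 1.** *If in addition $H_n\to H$ weakly, then $\sup_J|\hat f-f_{c,H}|\to0$ in probability, where $f_{c,H}$ is the density of $F_{c,H}$.*

The proofs need a convergence rate for $m_n$ that holds at every point of every spectrum and has no logarithmic loss. Fix a compact interval $J'\subset(0,\infty)$ containing $J$ in its interior, as large as needed. Let $\mathcal D=\{x+i\eta:x\in J',\ 0<\eta\le1\}$.

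**Theorem 4.** *Assume (2.1). For all $T\in\mathcal T$, $z=x+i\eta\in\mathcal D$ and $y>0$,*
$$P\big(n\eta\,|m_n(z)-m(z)|>y\big)\le Me^{-y/M}.$$

## 3. Applications

Consider first inference on $f_T(x)$. By Theorem 3, for each $\alpha\in(0,1)$ there is a constant $M_\alpha$ such that
$$\inf_{T\in\mathcal T,\ x\in J}P\big(|\hat f(x)-f_T(x)|\le M_\alpha\hat e(x)\big)\ge1-\alpha .$$
The resulting interval has length $O_P(e(x))$. We do not compute $M_\alpha$. In classical nonparametric estimation, pointwise adaptation costs a logarithm [10], and uniformly valid intervals cannot adapt their length [12]. Neither obstacle arises here, because the behavior of $\underline m$ at one scale controls it at all finer scales (Lemma 3).

A second application concerns the Hilbert transform of $f_T$, which is needed in [9]. For $\varphi$ analytic in $\mathbb C^+$, put
$$\mathcal P_h\varphi(x)=\sum_{k=0}^{r-1}\frac{(-ih)^k}{k!}\varphi^{(k)}(x+ih),\qquad \hat m(x)=\mathcal P_{\hat h(x)}m_n(x).$$
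Then $\hat f=\pi^{-1}\Im\hat m$. We prove the error bounds of Theorems 1 and 3 for $\hat m-m$, so they cover the Hilbert transform as well. Since $|1-c_n-c_nxm(x)|\asymp1$ on $J$ by Lemma 1, the shrinkage function $x/|1-c_n-c_nxm(x)|^2$ is estimated uniformly on $J$ with error $O_P(n^{-1/4})$, for every $T\in\mathcal T$.

## 4. Proofs of Theorems 1 and 3

Put $\omega(z)=-1/\underline m(z)$ and $d\nu(t)=c_nt^2dH_n(t)$. Equation (1.1) becomes $Z(\omega(z))=z$, where
$$Z(w)=w+c_n\int\frac{tw}{w-t}\,dH_n(t)=w+c_n\int t\,dH_n(t)+\int\frac{d\nu(t)}{w-t}.$$
This has the form of the equation studied by Biane [2]. Parts (i) and (ii) of Lemma 1 are essentially contained in his analysis.

For $z=x+i\eta$ we write
$$\omega=\omega(z)=u+iv,\qquad \theta=\theta(z)=|Z'(\omega)|=1/|\omega'(z)|,\qquad \Phi(w)=\int\frac{d\nu(t)}{|w-t|^2}.$$

### 4.1. Three deterministic lemmas

**Lemma 1.** *The following hold for $z\in\mathcal D$.*

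*(i) $|\omega|\asymp1$, $\Phi(\omega)<1$, $\Re Z'(\omega)>0$, $\theta\le2$ and $\eta/v+v^2\le M\theta$.*

*(ii) $\omega$ is uniformly $1/3$-Hölder on $\mathcal D$ and so extends to $J'$. There $f_T(x)\asymp\Im\omega(x)$.*

*(iii) $|Z'(w)|\le M\theta$ for $|w-\omega|\le v/2$. The function $\omega(\cdot)$ continues analytically to the disc with center $z$ and radius $v\theta/M$, and stays there within $v/2$ of $\omega(z)$.*

*(iv) $|\omega(x)-\omega(z)|\le2v$.*

*(v) If $z_1\in\mathbb C^+$ and $|\omega(z_1)-\omega(z)|\le8v$, then $|z_1-z|\le M\theta v$.*

*Proof.* Taking imaginary parts in $Z(\omega)=z$ gives $1-\Phi(\omega)=\eta/v$. By the Cauchy–Schwarz inequality, $|\omega-z|\le2\kappa$. Also $|Z(w)|\le3|w|$ for $|w|\le1/2$. Hence $|\omega|\asymp1$.

Let $\Gamma_k=\int(u-t)^k|\omega-t|^{-4}d\nu$. Then
$$Z'(\omega)=1-\int\frac{d\nu}{(\omega-t)^2}=\frac\eta v+2v^2\Gamma_0+2iv\Gamma_1.\tag{4.1}$$
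Since $\Gamma_0\ge1/M$, (i) follows. It gives $\theta\ge\eta^{2/3}/M$, that is, $|\omega'|\le M\eta^{-2/3}$. This and (1.2) prove (ii).

For $|w-\omega|\le v/2$ we have $(w-t)^{-3}=\{u-t+O(v)\}|\omega-t|^{-4}$. So (4.1) yields
$$|Z''(w)|\le M\theta/v.\tag{4.2}$$
Thus $|Z'(w)/Z'(\omega)-1|\le1/2$ on a disc of radius $v/M$ about $\omega$. There $Z$ is injective and covers a disc of radius $v\theta/M$ about $z$. By uniqueness in (1.1), the local inverse agrees with $\omega(\cdot)$ in $\mathbb C^+$. This proves (iii).

For $z_1\ne z$, let $\omega_1=\omega(z_1)$ and
$$Y=\frac{z_1-z}{\omega_1-\omega}=1-\int\frac{d\nu}{(\omega-t)(\omega_1-t)}.$$
The identity $2\Re(ab)=|a|^2+|b|^2-|a-\bar b|^2$ gives
$$2\Re Y=\frac\eta v+\frac{\Im z_1}{\Im\omega_1}+|\omega-\bar\omega_1|^2\int\frac{d\nu}{|\omega-t|^2|\omega_1-t|^2}.\tag{4.3}$$
Hence $|Y|\ge\eta/(2v)$, and letting $z_1\to x$ proves (iv).

Finally,
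$$Y=Z'(\omega)+\tfrac12(\omega_1-\omega)Z''(\omega)-(\omega_1-\omega)^2\int\frac{d\nu}{(\omega-t)^3(\omega_1-t)}.$$
If $|\omega_1-\omega|\le8v$, then (4.1)–(4.3) and the Cauchy–Schwarz inequality give $|Y|\le M\theta+M(\theta|Y|)^{1/2}$. So $|Y|\le M\theta$, which is (v). ∎

The next lemma bounds the set on which $\underline m$ varies rapidly. The exponent $3/2$ produces the change of rate at $q=3$.

**Lemma 2.** *For $0<h\le1$ and $\theta_0>0$, the set $\mathcal A=\{x\in J:\theta(x+ih)\le\theta_0\}$ has Lebesgue measure at most $M\theta_0^{3/2}$.*

*Proof.* Attach to each $x\in\mathcal A$ the interval $(u-2v,u+2v)$, where $u+iv=\omega(x+ih)$. These intervals lie in a bounded set, and $v\ge h$. Vitali's covering lemma therefore gives finitely many of the points, say $\omega_j=u_j+iv_j$, whose intervals are disjoint and such that every $\omega(x+ih)$, $x\in\mathcal A$, is within $8v_j$ of some $\omega_j$.

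Put $\Lambda=\sum_jv_j$. By Lemma 1(v), $|\mathcal A|\le M\theta_0\Lambda$. It remains to show that $\Lambda^2\le M\theta_0$.

Disjointness gives $\Lambda\le M$ and
$$\sum_{l\ne j}\frac{v_l}{(u_l-u_j)^2}\le\frac M{v_j}.\tag{4.4}$$
Let $\gamma=c_1\Lambda$, with a small constant $c_1>0$, and define
$$k(w)=\gamma w+\frac12\sum_jv_j\Big(\frac1{\omega_j-w}+\frac1{\bar\omega_j-w}\Big).$$
Let $k_j$ be $k$ without its $j$th summand, and let $a_j$ be the supremum of $1+|k_j|$ on the disc $|w-u_j|\le3v_j/2$.

By (4.4), $|k_j'|\le M/v_j$ on this disc. Therefore $a_j\le M+|g(t)|$ for every $t\in I_j=[u_j-v_j,u_j+v_j]$, where $g(t)=\sum_lv_l/(\omega_l-t)$. Using (4.4) again,
$$\int_{\mathbb R}|g|^2=2\pi\sum_{j,l}\frac{v_jv_l(v_j+v_l)}{|\omega_j-\bar\omega_l|^2}\le M\Lambda .$$
Consequently,
$$\sum_jv_ja_j^2\le M\Lambda.\tag{4.5}$$

Now sum the residues of the rational function $k^3Z'$. If $C$ is its coefficient of $w^{-1}$ at infinity, then
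$$C=\sum_j\big(\operatorname{Res}_{\omega_j}+\operatorname{Res}_{\bar\omega_j}\big)(k^3Z')-\int3k^2k'\,d\nu.\tag{4.6}$$
At infinity $k(w)=\gamma w-\Lambda/w+\cdots$, and the next two coefficients are $O(\Lambda)$. So, for small $c_1$,
$$C=3\gamma\Lambda^2+O(\gamma^2\Lambda+\gamma^3)\ge\Lambda^3/M.$$

On the circle $|w-\omega_j|=v_j/2$ we have $|k^3-k_j^3|\le Ma_j^2$ and $|Z'|\le M\theta_0$. Since $k_j^3Z'$ is analytic inside this circle, the residue at $\omega_j$ is at most $M\theta_0v_ja_j^2$ in modulus. The residue at $\bar\omega_j$ is its conjugate.

For real $t$, the quantity $\Re(\omega_j-t)^{-2}$ is negative only on $I_j$. Hence $k'\ge0$ outside $\bigcup_jI_j$, and $k'\ge-1/v_j$ on $I_j$. By (4.1), $\nu(I_j)\le2\theta_0v_j^2$. Thus
$$-\int3k^2k'\,d\nu\le M\theta_0\sum_jv_ja_j^2 .$$
Inserting these bounds and (4.5) into (4.6) gives $\Lambda^3\le M\theta_0\Lambda$. ∎

**Lemma 3.** *For $x\in J$ and $h\in\mathcal H$, $\ |\mathcal P_hm(x)-m(x)|\le MB(x,h)$.*

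*Proof.* Take $z=x+ih$. Then $B(x,h)\asymp v\{h/(v\theta)\}^r\ge h^r/M$. The term $(1-c_n)/z$ in (1.2) contributes $O(h^r)$, so it suffices to treat $\underline m$.

Let $\varrho\asymp v\theta$ be the radius in Lemma 1(iii). On that disc, $|\underline m-\underline m(z)|\le Mv$. If $h\le\varrho/2$, the Taylor remainder is at most $Mv(h/\varrho)^r$, as required.

If $h>\varrho/2$, then $B(x,h)\ge v/M$. In this case $|\underline m(x)-\underline m(z)|\le Mv$ by Lemma 1(iv). Also $h^k|\underline m^{(k)}(z)|/k!\le\Im\underline m(z)\le Mv$ for $k\ge1$, since $\underline m$ is a Stieltjes transform. ∎

### 4.2. The selected bandwidth

**Lemma 4.** *Let $I\subset J$ be an interval, possibly a single point, and let $e>0$ satisfy $|I|\le M/(ne)$. Suppose that $B(x,h_*)+1/(nh_*)\le e$ on $I$ for some $h_*\in\mathcal H$. Then, for each $s\ge2$,*
$$\Big\|\sup_I\big(|\hat m-m|+\hat e\big)\Big\|_{(s)}\le Me .$$

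*Proof.* Let $\xi_h$ be the supremum of $nh|\underline m_n-\underline m|$ over the points within distance $h/2$ of $I+ih$. Put $y_h=nhe$. This set is covered by $M(1+|I|/h)$ discs of radius $h/8$ centered in it. Note that $\underline m_n-\underline m=c_n(m_n-m)$. Theorem 4 and Cauchy's formula on the doubled discs give
$$\|\xi_h\|_{(s)}\le M(1+1/y_h)^{1/2}\qquad\text{for each }s\ge2.\tag{4.7}$$

The function $a^r/b^{r-1}$ is Lipschitz on the cone $0\le a\le b$. This cone contains $(h|\varphi'|,\Im\varphi)(x+ih)$ for every Stieltjes transform $\varphi$. By Cauchy's estimates, for $x\in I$,
$$|\hat B(x,h)-B(x,h)|+|\mathcal P_h(m_n-m)(x)|\le M\xi_h/(nh).\tag{4.8}$$
Hence $\hat e\le M(1+\xi_{h_*})e$ on $I$. Lemma 3 and (4.8) also give
$$|\hat m-m|\le M\hat e+M\xi_{\hat h}/(n\hat h).$$
Since $1/(n\hat h)\le\hat e$, we have $1/(n\hat h)\le n\hat h\,\hat e^2$ as well. Therefore
$$\frac{\xi_{\hat h}}{n\hat h}\le M(1+\xi_{h_*})^2\,e\sum_{h\in\mathcal H}\xi_h\min(y_h,1/y_h).$$
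The $y_h$ form a geometric sequence, and $y_{h_*}\ge1$. The lemma follows from (4.7) and Hölder's inequality. ∎

### 4.3. Proof of Theorem 1

Choose $h_0\in\mathcal H$ with $h_0\asymp n^{-3/4}$, and split $J$ into intervals $I$ of length $\asymp h_0$. Put
$$e_I=\min_{h\in\mathcal H,\ h\ge h_0}\Big\{\sup_{x\in I}h|\underline m'(x+ih)|+\frac1{nh}\Big\},$$
and let $\bar e$ be the step function equal to $e_I$ on $I$. Since $|\underline m'(x+ih)|\le Mh^{-2/3}$, we have $e_I\le Mn^{-1/4}$. As $B\le h|\underline m'|$, Lemma 4 applies to each $I$ with $e=e_I$.

By (4.1), $\Re\omega'>0$ on $\mathbb C^+$, so the Schwarz–Pick lemma gives $|\omega''|\le|\omega'|/\eta$. Consequently, if $e_I>2/(nh)$ for some $h\in\mathcal H$ with $h\ge h_0$, then $\theta(x+ih)\le Mnh^2$ throughout $I$. Lemma 2 now gives
$$|\{\bar e>y\}|\le Mn^{-3/2}y^{-3}$$
for $y=2/(nh)$. These values of $y$ form a dyadic sequence spanning the orders $n^{-1/2}$ to $n^{-1/4}$, so the bound holds for all $y>0$.

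For $q<\infty$ it follows that
$$E\|\hat m-m\|_q^q\le M\int_J\bar e^{\,q}\le M\times\begin{cases}n^{-q/2},&q<3,\\ n^{-3/2}\log n,&q=3,\\ n^{-(q+3)/4},&q>3.\end{cases}$$
This proves the theorem for $2\le q<\infty$. The case $q<2$ follows from the case $q=2$. Finally,
$$E\|\hat m-m\|_\infty^4\le M\sum_Ie_I^4\le Mh_0^{-1}\int_J\bar e^{\,4}\le M/n.\qquad∎$$

### 4.4. Proofs of Theorem 3 and Corollary 1

Lemma 4 with $I=\{x\}$ gives the moment bound, and shows that $\hat e(x)/e(x)$ is bounded in probability.

Suppose that $\hat e(x)\le\epsilon\, e(x)$ with $\epsilon\le1/2$. By (4.8), $e(x)\le\hat e(x)+M\xi_{\hat h}/(n\hat h)$. Hence $y_{\hat h}\ge1/\epsilon$ and $\xi_{\hat h}\ge y_{\hat h}/M$. By Markov's inequality, this has probability at most $\sum_{y_h\ge1/\epsilon}M/y_h\le M\epsilon$.

The choice $h=h_0$ gives $e(x)\le Mn^{-1/4}$, which suffices when $f=f_T(x)\le n^{-1/4}$. By Lemma 1(i) and (iv),
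$$B(x,h)\le Mh^rv^{1-3r}\le Mh^rf^{1-3r}.$$
For $f>n^{-1/4}$, take $h\asymp(f^{3r-1}/n)^{1/(r+1)}$. This proves Theorem 3.

Under the assumptions of Corollary 1, $F_{c_n,H_n}\to F_{c,H}$ weakly. The densities are equicontinuous by Lemma 1(ii), so they converge uniformly. Now apply Theorem 1 with $q=\infty$. ∎

## 5. Proof of Theorem 2

### 5.1. Many isolated eigenvalues: the bound $n^{-1/2}$

It is enough to treat $q=1$. Fix $\kappa_0\in(1+\sqrt c,\kappa)$ and let $\ell=Ln^{-1/2}$, with $L$ a large constant. Put $y_i=\kappa_0+2i\ell$ for $0\le i\le2k$, where $k\asymp\sqrt n$ and $y_{2k}\le\kappa$. For $\iota\in\{-1,1\}^k$, let $T_\iota$ be diagonal, with entries $y_{2j-1}+\iota_j\ell$ for $j\le k$ and all other entries equal to $1$.

Suppose that $u$ is real and within $\ell/2$ of some $y_i$. Then
$$\Phi_\iota(u)\le c_n(\kappa_0-1-\ell)^{-2}+M/L^2,$$
which is bounded away from $1$ for large $L$. So $Z_\iota'(u)\ge1/M$, and $\omega_\iota(Z_\iota(u))=u$ by uniqueness in (1.1). Moreover,
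$$|Z_\iota(y_i)-Z_{\iota'}(y_i)|\le M/(n\ell)=M\ell/L^2 .$$
The constants $M$ here do not depend on $L$. Fix $\iota'$ and set $x_i=Z_{\iota'}(y_i)$. For large $L$ and every $\iota$, the point $\omega_\iota(x_i)$ is real and within $\ell/2$ of $y_i$. The $x_i$ increase, because $\Re\omega'>0$.

By the substitution $z=Z_\iota(w)$,
$$\int_{x_{i-1}}^{x_i}f_{T_\iota}=-\frac1{\pi c_n}\Im\int\frac{Z_\iota'(w)}w\,dw,$$
where the last integral runs along an arc in $\mathbb C^+$ from $\omega_\iota(x_{i-1})$ to $\omega_\iota(x_i)$. The residue of $Z_\iota'(w)/w$ at a simple eigenvalue of $T_\iota$ is $1/n$. Hence $f_{T_\iota}$ gives $[x_{2j-2},x_{2j-1}]$ mass $1/p$ if $\iota_j=-1$, and mass $0$ otherwise.

Changing one sign $\iota_j$ changes the law of the data by a Kullback–Leibler divergence of at most $Mn\ell^2=O(1)$. By Assouad's argument [20, Theorem 2.12], the $L^1$ risk is at least $k/(Mp)\asymp n^{-1/2}$.

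### 5.2. A critical eigenvalue at a cusp

Let $p_2=\lfloor\epsilon n\rfloor$ and $p_1=p-1-p_2$, and let $T^0=\operatorname{diag}(I_{p_1},sI_{p_2})$. Denote by $Z_0$, $\Phi_0$ and $\omega_0$ the functions associated with $T^0$. The minimum of $\Phi_0$ on $(1,s)$ equals
$$\{(p_1/n)^{1/3}+(s^2p_2/n)^{1/3}\}^3/(s-1)^2.$$
For a small fixed $\epsilon$, we can choose $s\in(1+\sqrt c/2,\kappa)$ so that this minimum is $1$. The minimizer $u_0$ is bounded away from $1$ and $s$, and $Z_0'(u_0)=Z_0''(u_0)=0$. With $x_0=Z_0(u_0)$, it follows that
$$Z_0(w)-x_0=\frac{(w-u_0)^3}{(w-1)(w-s)},\qquad x_0=\frac{u_0^3}s,\qquad\omega_0(x_0)=u_0.\tag{5.1}$$
The second equality comes from $Z_0(0)=0$.

Let $T_d=\operatorname{diag}(d,T^0)$ for $u_0\le d\le d_1=u_0+Ln^{-1/4}$, where $L$ is a new constant. Let $P_d$ be the law of $\mu=(\mu_1,\dots,\mu_p)$ under $T_d$. Sample eigenvalues are known to carry little information about a subcritical spike [16]. We need a quantitative statement at the cusp.

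**Lemma 5.** *For fixed $L$ and $d,d'\in[u_0,d_1]$, $\ \|P_d-P_{d'}\|_{TV}\le Mn^{1/4}|d-d'|$.*

*Proof.* Write $S=A_n$. The score of $P_d$ is $n(2d^2)^{-1}\{E(S_{11}\mid\mu)-d\}$. Since $ES_{11}=d$, it suffices to find a nonrandom $C$ such that
$$E|E(S_{11}\mid\mu)-C|\le Mn^{-3/4}.\tag{5.2}$$

Take $z=x_0+i\eta$ with $\eta=n^{-3/4}$. Then $\omega:=\omega_0(z)=u_0+O(n^{-1/4})$. Put $G=(S-z)^{-1}$, $\underline G=(B_n-z)^{-1}$ and $\tau=n^{-1}\operatorname{tr}$. A superscript $0$ indicates that the first row of the data has been deleted.

*Step 1: an exact identity.* Given $\mu$, the matrix $S$ has density proportional to $\exp(-n\operatorname{tr}T_d^{-1}S/2)$ with respect to the invariant measure on its orbit. For $j>1$, let $\partial_j$ denote differentiation along conjugation by rotations in the $(1,j)$ plane, so that
$$\partial_jS_{11}=-\partial_jS_{jj}=2S_{1j},\qquad \partial_jG_{11}=2G_{1j},\qquad\partial_jG_{1j}=G_{jj}-G_{11}.$$
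Let $t_j\in\{1,s\}$ be the $j$th diagonal entry of $T_d$. Integration by parts gives, for smooth $\Xi$,
$$E(S_{1j}\Xi\mid\mu)=\frac{\rho_j}nE(\partial_j\Xi\mid\mu),\qquad \rho_j=\frac{d\,t_j}{t_j-d}=a_0+a_1t_j,$$
where
$$a_0=-\frac{ds}{(d-1)(s-d)},\qquad a_1=\frac{d^2}{(d-1)(s-d)}.$$

Take $\Xi=G_{1j}/G_{11}$. Since $G^0_{jj}=G_{jj}-G_{1j}^2/G_{11}$, we have $\partial_j\Xi=(2G^0_{jj}-G_{jj})/G_{11}-1$. Also
$$\sum_{j>1}S_{1j}G_{1j}/G_{11}=1/G_{11}+z-S_{11}.$$
Summing over $j$ gives, with a nonrandom $C$,
$$E(S_{11}\mid\mu)=C+E\Big(\frac{2\Upsilon^0-\Upsilon}{G_{11}}\Bigm|\mu\Big),\tag{5.3}$$
where $\Upsilon=1-a_0\tau G-a_1\tau(T_dG)$ and $\Upsilon^0=1-a_0\tau G^0-a_1\tau(T^0G^0)$.

*Step 2: the factor $1/G_{11}$.* Let $\Delta=\underline m_n(z)+1/\omega$, and define $\Delta^0$ likewise. Since $B_n-B_n^0$ has rank one, $|\Delta-\Delta^0|\le1/(n\eta)$. By Theorem 4 applied to $T^0$, both $n^{1/4}\Delta$ and $n^{1/4}\Delta^0$ have uniformly exponential tails. Hence
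$$W:=1+n^{-1}\|\underline G\|_F^2=1+\Im\underline m_n/\eta$$
satisfies $\|W\|_{(2)}\le Mn^{1/2}$, and so does $W^0$.

Let $\mathbf y$ be the first row of $X$. Schur's formula gives $1/G_{11}=-z(1+d\,\mathbf y\underline G^0\mathbf y^\top/n)$. Given the other rows, the bracket has mean $1-d/\omega+d\Delta^0$ and variance at most $MW^0/n$. Thus
$$\|1/G_{11}\|_{(2)}\le Mn^{-1/4}.\tag{5.4}$$

*Step 3: the factors $\Upsilon$ and $\Upsilon^0$.* Let $R=(XX^\top/n-zT_d^{-1})^{-1}$, so that $\tau R=\tau(T_dG)$. The vector field $V(X)=RX/n$ has derivative
$$DV[\dot X]=-zn^{-1}R\dot X\underline G-n^{-2}RX\dot X^\top RX .$$
We have $\|R\|_F^2+\|RX\|_F^2/n\le MnW$. Therefore $\|V\|_F^2+\|DV\|_{HS}\le MW$, and
$$\operatorname{tr}X^\top V-\operatorname{div}V=n\mathcal E+O(W),\qquad \mathcal E:=1+z\underline m_n(1+\tau R).$$
The left side has second moment at most $E\|V\|_F^2+E\|DV\|_{HS}^2$ [15, Proposition 1.3.1]. So $\|\mathcal E\|_{(2)}\le Mn^{-1/2}$.

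The event $|\omega\Delta|>1/2$ has probability at most $M\exp(-n^{1/4}/M)$. As $|\Upsilon|\le Mn$, it can be ignored. Off this event,
$$1+\tau R=(\omega+\omega^2\Delta)/z+O(|\Delta|^2+|\mathcal E|),\qquad \tau G=\Delta-1/\omega+(1-c_n)/z .$$
Put $\Pi=(\omega/z)(T^0-\omega)^{-1}$. The identity $\tau\{T^0(T^0-w)^{-1}\}=1-Z_0(w)/w$ shows that $\tau(T^0\Pi)=\omega/z-1$ and $\tau\Pi=-1/\omega+(1-c_n)/z+O(1/n)$. It also shows that
$$1-\tau\{(a_0+a_1T^0)\Pi\}=\frac\omega z\cdot\frac{Z_0(\omega)-Z_0(d)}{\omega-d}.$$
By (5.1), the right side is $O(n^{-1/2})$, and $a_0+a_1\omega^2/z=O(n^{-1/4})$. Hence
$$\Upsilon=-(a_0+a_1\omega^2/z)\Delta+O(n^{-1/2}+|\Delta|^2+|\mathcal E|),$$
and $\|\Upsilon\|_{(2)}\le Mn^{-1/2}$. The same argument applies to $\Upsilon^0$. With (5.3), (5.4) and the Cauchy–Schwarz inequality, this proves (5.2). ∎

### 5.3. The bound $n^{-1/4-3/(4q)}$

Let $\omega=u+iv$ now be the value at $x_0$ of the function $\omega(\cdot)$ for $T_d$. It solves $Z_0(\omega)+d\omega/\{n(\omega-d)\}=x_0$. By (5.1),
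$$|\omega-u_0|^3|\omega-d|\le M/n,$$
where $M$ does not depend on $L$.

If $d=d_1$, both distances are at least $v$, and one of them is at least $Ln^{-1/4}/2$. So $v\le ML^{-1/3}n^{-1/4}$.

If $d=u_0$, then $|\omega-u_0|\le Mn^{-1/4}$, and
$$1\ge\Phi(\omega)=\Phi_0(\omega)+\frac{u_0^2}{n|\omega-u_0|^2}\ge1-Mv^2+\frac{n^{-1/2}}M .$$
So $v\ge n^{-1/4}/M$.

For large $L$, therefore, $f_{T_{u_0}}(x_0)-f_{T_{d_1}}(x_0)\ge n^{-1/4}/M$. By Lemma 1(ii), a difference of this order persists on an interval of length $\asymp n^{-3/4}$. Thus the $L^q$ distance between the two densities is at least $n^{-1/4-3/(4q)}/M$.

By Lemma 5, we can divide $[u_0,d_1]$ into boundedly many intervals $[d,d']$ with $\|P_d-P_{d'}\|_{TV}\le1/2$. For one of them, $\|f_{T_d}-f_{T_{d'}}\|_q$ still has the above order.

Give $T$ the prior $OT_dO^\top$ or $OT_{d'}O^\top$, with $O$ Haar orthogonal. Under each prior, $f_T$ is nonrandom and the law of the data is invariant under left and right rotations. The two laws of the data are therefore at total variation distance $\|P_d-P_{d'}\|_{TV}\le1/2$. Le Cam's two-point argument completes the proof of Theorem 2. ∎

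## 6. Proof of Theorem 4

### 6.1. Summary of argument

We insert the columns one at a time, each in place of a deterministic multiple of the identity. This is a discrete version of the method of characteristics [6, 21]. We follow the traces of the resolvent and of its square together. The second trace shows that the early steps contribute little noise, which removes the logarithmic factor.

Fix $z\in\mathcal D$ and write $\tau=n^{-1}\operatorname{tr}$. Put $b=z/\omega$, so that $|b|\asymp1$, and
$$\beta=-\Im b=v\,c_n\int\frac{t\,dH_n(t)}{|\omega-t|^2}\asymp v.$$
For $0\le k\le n$ define the complex symmetric matrix
$$R_k=\Big(\frac1n\sum_{j\le k}\mathbf x_j\mathbf x_j^\top+\Big(1-\frac kn\Big)b-zT^{-1}\Big)^{-1}.$$
Then $R_0=b^{-1}T(T-\omega)^{-1}$. With $\alpha=1-Z'(\omega)$, the equation $Z(\omega)=z$ gives
$$1+\tau R_0=1/b,\qquad b^2\tau R_0^2=\alpha,\qquad\operatorname{tr}T^{-1}(R_n-R_0)=p(m_n-m).\tag{6.1}$$

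Introduce
$$\delta=\frac\eta{\kappa\beta},\quad\sigma_k=1-\frac kn+\delta,\quad\eta_k=\beta\sigma_k,\quad\lambda_k=\frac1{n\sigma_k},\quad\pi_k=1-\frac{k\alpha}n,\quad N=n\beta^2\delta .$$
By Lemma 1(i), $\delta+\beta^2\le M\theta$ and $|\pi_k|\asymp\sigma_k+\theta$. For a matrix $R$, write $\Im R=(R-R^*)/(2i)$. Since $-\Im R_k^{-1}\ge\eta_kI$,
$$\|R_k\|\le1/\eta_k,\qquad\eta_kR_kR_k^*\le\Im R_k,\qquad\eta_kR_k^*R_k\le\Im R_k.\tag{6.2}$$

We will choose a large constant $L$ and then a small constant $\rho\le L^{-2}$. In Sections 6.1–6.4 the constants $M$ depend on neither, and we assume that $1\le y\le\rho N$. Put
$$a=\varepsilon/8,\qquad y_k=y(\sigma_k/\delta)^a,\qquad\gamma_k=\min(1,\theta/\sigma_k)^{2a}.$$
We have $\lambda_k\le M\rho\,\delta/\sigma_k$ and $y_k/(n\eta_k\beta)\le\rho(\delta/\sigma_k)^{1-a}$. It follows that $\sigma_{k-1}\le2\sigma_k$ and
$$\beta\le M\gamma_k,\quad\lambda_k\le M\rho\gamma_k^2,\quad\lambda_k^{\varepsilon/2}\le M\gamma_k^2,\quad\frac{y_k}{n\eta_k}\le M\rho\beta\gamma_k^2,\quad\frac1{n\eta_k}\le M\rho.\tag{6.3}$$

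Let
$$U_k=\operatorname{tr}R_k-\operatorname{tr}R_0,\qquad V_k=\operatorname{tr}R_k^2-\pi_k^{-1}\operatorname{tr}R_0^2.$$
Call the index $k$ *good* if $\eta_k|U_k|\le y_k$ and $\eta_k^2|V_k|\le Ly_k$. The index $0$ is good. We write $E_k$ for expectation given $\mathbf x_1,\dots,\mathbf x_k$.

### 6.2. Bounds for the resolvent and its square

In this subsection and the next, $k-1$ is good and $R=R_{k-1}$. By (6.3),
$$|\tau R-\tau R_0|\le M\rho\beta\gamma_k^2,\qquad|b^2\tau R^2-\alpha/\pi_{k-1}|\le ML\rho\gamma_k^2/\sigma_k.\tag{6.4}$$

**Lemma 6.** *We have $n^{-2}\|R\|_F^2\le M\lambda_k$ and $n^{-2}\|R^2\|_F^2\le M\gamma_k^2\lambda_k/\eta_k^2$.*

*Proof.* Since $\Im\tau R_0=\beta/|b|^2$, (6.2) and (6.4) give
$$|b|^2\tau RR^*\le(1+M\gamma_k^2)/\sigma_{k-1}.$$
This proves the first bound.

Next, $\pi_{k-1}-\alpha\sigma_{k-1}=Z'(\omega)-\alpha\delta=O(\theta)$. So $|1/\sigma_{k-1}-\alpha/\pi_{k-1}|\le M\gamma_k^2/\sigma_k$, and by (6.4),
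$$2\tau\{\Im(bR)\}^2=|b|^2\tau RR^*-\Re(b^2\tau R^2)\le M\gamma_k^2/\sigma_k .$$
As $b\,\Im R=\Im(bR)+\beta R^*$, we obtain $\tau(\Im R)^2\le M\gamma_k^2/\sigma_k$. Finally, (6.2) gives
$$\|R^2\|_F^2=\operatorname{tr}(R^*R\,RR^*)\le\eta_k^{-2}\operatorname{tr}(\Im R)^2.\qquad∎$$

### 6.3. Adding one column

Put $R(w)=(R^{-1}-w)^{-1}$, and define $R_k(w)$ likewise. Fix a small constant $c_0>0$. For $|w|\le3c_0\eta_k$, Lemma 6 also holds for $R(w)$, and $-\Im R(w)^{-1}\ge\eta_k/2$. Moreover $|\tau R(w)-\tau R_0|\le M(\rho+c_0)\beta$, so that $|1+\tau R(w)|\ge1/(2|b|)$. We take $\rho$ so small that $|b|/n\le c_0\eta_k$.

For $D\in\{I,T^{-1}\}$, the function
$$\Psi_D(w)=\Big(b-\frac1{1+\tau R(w)}\Big)\tau\{DR(w)^2\}$$
is analytic on this disc and bounded there by $M\beta/\sigma_k$.

**Lemma 7.** *Let $\gamma=\gamma_k$ if $D=I$, and $\gamma=1$ if $D=T^{-1}$. For $|w|\le c_0\eta_k$,*
$$\operatorname{tr}D\{R_k(w)-R(w)\}=\Psi_D(w)+\chi^D_k(w)/\eta_k,$$
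*where $\chi=\chi_k^D(w)$ satisfies*
$$|\chi|\le M,\qquad|E_{k-1}\chi|\le M\gamma\lambda_k,\qquad E_{k-1}|\chi|^2\le M\gamma^2\lambda_k.\tag{6.5}$$

*Proof.* Let $Q=R(w+b/n)$. By Lemma 6,
$$n^{-2}\|Q\|_F^2\le M\lambda_k,\qquad n^{-2}\|QDQ\|_F^2\le M\gamma^2\lambda_k/\eta_k^2 .$$
The resolvent identity gives
$$\operatorname{tr}D\{Q-R(w)\}=b\,\tau(DQ^2)-\frac{b^2}n\tau\{QDQR(w)\}=b\,\tau(DQ^2)+O(\gamma\lambda_k/\eta_k).$$
Since $R_k(w)^{-1}=Q^{-1}+\mathbf x_k\mathbf x_k^\top/n$, we also have $\operatorname{tr}D\{R_k(w)-Q\}=-\Delta$, where
$$\Delta=\frac\zeta{1+\xi},\qquad\zeta=\frac1n\mathbf x_k^\top QDQ\mathbf x_k,\qquad\xi=\frac1n\mathbf x_k^\top Q\mathbf x_k .$$
Let $\Delta_0=\tau(DQ^2)/(1+\tau Q)$. Then $b\,\tau(DQ^2)-\Delta_0=\Psi_D(w+b/n)$. By Cauchy's estimate, this differs from $\Psi_D(w)$ by $O(\beta\lambda_k/\eta_k)$. Hence
$$\chi=-\eta_k(\Delta-\Delta_0)+O(\gamma\lambda_k).$$

We have $|\zeta|\le\|Q\mathbf x_k\|^2/n\le2\Im\xi/\eta_k$, so $|\Delta|\le2/\eta_k$. Also $|\Delta_0|\le M/\sigma_k\le M\gamma_k/\eta_k$. This proves the first bound in (6.5).

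The variable
$$Y=(1+\xi)(\Delta-\Delta_0)=(\zeta-E_{k-1}\zeta)-\Delta_0(\xi-E_{k-1}\xi)$$
has conditional mean zero. By (2.1), $E_{k-1}|Y|^2\le M\gamma^2\lambda_k/\eta_k^2$. By (2.1) and (6.3), the event $|1+\xi|<1/(4|b|)$ has conditional probability at most $M\lambda_k^{1+\varepsilon/2}\le M\gamma_k^2\lambda_k$. Splitting on this event gives
$$E_{k-1}|\Delta-\Delta_0|^2\le M\gamma^2\lambda_k/\eta_k^2,$$
which proves the third bound. The second follows from the Cauchy–Schwarz inequality and the identity
$$(1+\tau Q)E_{k-1}(\Delta-\Delta_0)=-E_{k-1}\{(\Delta-\Delta_0)(\xi-\tau Q)\}.\qquad∎$$

Put $\chi_k=\chi_k^I(0)$ and $\tilde\chi_k=\eta_k(\chi_k^I)'(0)$. By Cauchy's formula, $\tilde\chi_k$ also satisfies (6.5) with $\gamma=\gamma_k$. We claim that
$$U_k=\frac{\pi_{k-1}}{\pi_k}U_{k-1}+\frac{\chi_k+O(L\rho\,y_k\gamma_k\lambda_k)}{\eta_k},\tag{6.6}$$
$$V_k=\frac{\pi_{k-1}^2}{\pi_k^2}V_{k-1}+\frac{\tilde\chi_k+O(y_k\gamma_k\lambda_k)}{\eta_k^2}.\tag{6.7}$$

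Indeed, by (6.1) and (6.4),
$$b-\frac1{1+\tau R}=\frac{b^2U_{k-1}}n\{1+O(\rho\gamma_k^2)\}.\tag{6.8}$$
So $\Psi_I(0)=n^{-1}U_{k-1}\{\alpha/\pi_k+O(L\rho\gamma_k^2/\sigma_k)\}$. As $1+\alpha/(n\pi_k)=\pi_{k-1}/\pi_k$, this proves (6.6).

For (6.7), differentiate the identity of Lemma 7 at $w=0$. Here
$$\Psi_I'(0)=\frac{(\tau R^2)^2}{(1+\tau R)^2}+2\Big(b-\frac1{1+\tau R}\Big)\tau R^3 .$$
Lemma 6 gives $|\tau R^2|\le M/\sigma_k$ and $|\tau R^3|\le Mn\gamma_k\lambda_k/\eta_k$. With (6.8) and $\beta\le M\gamma_k$, we get
$$\Psi_I'(0)=b^2(\tau R^2)^2+O(y_k\gamma_k\lambda_k/\eta_k^2).$$
Let $g_k=\tau R_0^2/\pi_k$. Then $n(g_k-g_{k-1})=b^2g_kg_{k-1}$ and $\tau R^2=g_{k-1}+V_{k-1}/n$. Therefore
$$b^2(\tau R^2)^2-n(g_k-g_{k-1})=\frac{2\alpha V_{k-1}}{n\pi_{k-1}}+O\Big(\frac{(\beta^2+L^2\rho\,y_k\gamma_k^2)\lambda_k}{\eta_k^2}\Big).$$
Since $\pi_{k-1}^2/\pi_k^2=1+2\alpha/(n\pi_{k-1})+O(\lambda_k^2)$ and $L^2\rho\le1$, (6.7) follows from (6.3).

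### 6.4. The case $y\le\rho N$

Let $k^*$ be the first index that is not good, with $k^*=\infty$ if there is none. Set all the variables $\chi$ equal to zero for $k>k^*$.

For $k\le j$, put $w_{kj}=\pi_k\sigma_j/(\pi_j\sigma_k)$. Then
$$|w_{kj}|\asymp\frac{1+\theta/\sigma_k}{1+\theta/\sigma_j}\le1,\qquad\text{and so}\qquad|w_{kj}|\gamma_k\le M(\sigma_j/\sigma_k)^{2a}.$$
As $\sum_{k\le j}(\sigma_j/\sigma_k)^a\lambda_k\le M$, we obtain
$$\sum_{k\le j}|w_{kj}|\gamma_k\lambda_k\le M,\qquad\sum_{k\le j}|w_{kj}|\gamma_k\lambda_ky_k\le My_j.\tag{6.9}$$
Solving (6.6) and (6.7) gives, for $j\le\min(k^*,n)$,
$$\eta_j|U_j|\le\Big|\sum_{k\le j}w_{kj}\chi_k\Big|+ML\rho\,y_j,\qquad\eta_j^2|V_j|\le\Big|\sum_{k\le j}w_{kj}^2\tilde\chi_k\Big|+My_j.\tag{6.10}$$

We use the following consequence of Freedman's inequality [4]. If a martingale starts at zero and has increments and total conditional variance bounded by $M$, then its maximal modulus exceeds $t$ with probability at most $M'e^{-t/M'}$.

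Group the indices $j$ into blocks $2^l\le\sigma_j/\delta<2^{l+1}$, $l\ge0$. If $j'$ is the last index of the block containing $j$, then $w_{kj}=w_{kj'}/w_{jj'}$ and $|w_{jj'}|\asymp1$. Within a block, the sums in (6.10) are therefore bounded multiples of partial sums of $\sum_kw_{kj'}\chi_k$ and $\sum_kw_{kj'}^2\tilde\chi_k$. By (6.5) and (6.9), these series have bounded increments, bounded total drift and bounded total conditional variance.

Hence, outside an event of probability at most
$$\sum_{l\ge0}M\exp(-y2^{al}/M)\le Me^{-y/M},$$
both sums in (6.10) are at most $y_j/2$ in modulus for every $j$. Now choose $L$ large and then $\rho$ small. Outside this event, (6.10) shows that every $j\le\min(k^*,n)$ is good. Thus $k^*=\infty$.

When $k^*=\infty$, apply Lemma 7 with $D=T^{-1}$. By (6.8), $|\Psi_D(0)|\le My_k\lambda_k/\eta_k$. So (6.1) gives
$$\eta_n\,p(m_n-m)=\sum_{k=1}^n\frac\delta{\sigma_k}\big\{\chi_k^D(0)+O(y_k\lambda_k)\big\}.$$
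Here $\eta_n=\eta/\kappa$, $\sum_k(\delta/\sigma_k)\lambda_k\le M$ and $\sum_k(\delta/\sigma_k)\lambda_ky_k\le My$. One more application of Freedman's inequality yields
$$P\big(n\eta|m_n-m|>My\big)\le Me^{-y/M},\qquad1\le y\le\rho N.\tag{6.11}$$

### 6.5. The case $y>\rho N$

We may assume that $y\ge1$. For fixed $x$, the quantity $N=N(\eta)\asymp n\eta v$ is continuous in $\eta$, and $N(1)\asymp n$. If $y>\rho N(1)$, then $n\eta|m_n-m|\le2n\le My$.

Otherwise, choose $\eta'\in(\eta,1]$ with $y=\rho N(\eta')$, and put $z'=x+i\eta'$. By (1.2), $n\eta'\Im m(z')\le My$. By (6.11), outside an event of probability at most $Me^{-y/M}$,
$$n\eta'\big\{|m_n(z')-m(z')|+\Im m_n(z')+\Im m(z')\big\}\le My .$$
Every Stieltjes transform $\varphi$ satisfies $|\varphi'(x+it)|\le\eta'\,\Im\varphi(z')/t^2$ for $0<t\le\eta'$. Hence $|\varphi(z)-\varphi(z')|\le\eta'\,\Im\varphi(z')/\eta$. Applying this to $m_n$ and to $m$ gives $n\eta|m_n(z)-m(z)|\le My$.

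So (6.11) holds for all $y\ge1$, and Theorem 4 follows on rescaling $y$. ∎
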